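\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Pers}{\mathrm{Pers}}
\newcommand{\EPD}{\mathbf{E}(P)}
\newcommand{\mn}{\overline{\mu}_n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Exact Rates for the Estimation of Expected Persistence Diagrams}
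\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expected persistence diagram (EPD) is the mean measure of a random persistence diagram. Divol and Lacombe studied its estimation for the partial transport loss $\OT_p^p$, for diagrams with bounded support and bounded $q$-total persistence. Their upper and lower bounds match only when $p-q\geq 1/2$. We prove that the empirical EPD is minimax, up to a factor depending only on $p$, among the laws concentrated on any given set of diagrams. We then compute the minimax risk under a moment bound on a general weighted total persistence, without assuming bounded support. This gives the exact rate for all $0\le q\le p<\infty$ with $p\geq1$, and corrects the published rate by a factor $\sqrt{\log n}$ in two cases. Finally, we answer their question on fast rates. If the EPD has a density $f$, the empirical EPD never converges faster than $(\log n/n)^{p/2}$. For diagrams with boundedly many points, under a cone condition that allows $f$ to vanish, it converges at this rate if and only if $\int_{\{f>0\}} f^{1-p/2}<\infty$.
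\end{abstract}

\section{Introduction}

Topological data analysis describes an object such as a point cloud, a graph or a function by the scales at which its components, loops and cavities appear and disappear \cite{EH}. These pairs of scales form a \emph{persistence diagram} (PD), which we view as a counting measure on the half-plane $\Omega=\{(t_1,t_2):t_2>t_1\}$. Diagrams are compared through transport distances $\OT_p$ in which the diagonal $\partial\Omega$ can absorb or supply any amount of mass.

\textbf{Statistics with PDs.}
A random diagram $\mu$ of law $P$ has a mean measure $\EPD$, its \emph{expected persistence diagram} (EPD) \cite{CD}. Given an $n$-sample, the obvious estimator is the empirical EPD $\mn=\frac1n(\mu_1+\dots+\mu_n)$. Divol and Lacombe \cite{DL} consider the model $\PP^q_{L,M}$ of random measures that live in a box of size $L$ and have $q$-total persistence at most $M$. For $q<p$, their Theorem~1 states that
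\begin{equation}\label{eq:DL}
\E[\OT_p^p(\mn,\EPD)]\leq CML^{p-q}\big(n^{-1/2}+n^{-(p-q)}\big),
\end{equation}
with an extra factor $\log n$ in the last term if $p=1$. Their Theorem~2 is a minimax lower bound of order $ML^{p-q}n^{-1/2}$. This leaves open the rate, and the optimality of $\mn$, when $p-q<1/2$. They also ask \cite[Remark~1]{DL} whether a realistic assumption on the EPD, that is, one which does not bound its density from below, gives the faster rate $n^{-p/2}$.

\textbf{Contributions.}
In Section~\ref{sec:minimax} we first show that the optimality of $\mn$ needs no geometric assumption. For every set $\KK$ of persistence measures, $\mn$ is minimax among the laws concentrated on $\KK$, up to the factor $7\cdot16^p$ (Theorem~\ref{thm:universal}). We then give a formula, valid up to constants for every $n\geq 2$, for the minimax risk under a moment bound on $\int w\dd\mu$, where $w$ is a general weight (Theorem~\ref{thm:rate}). On $\PP^q_{L,M}$, the minimax risk is of the order of $ML^{p-q}$ times the following quantity.
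\begin{center}
\begin{tabular}{lccc}
\toprule
 & $0\leq p-q<1/2$ & $p-q=1/2$ & $p-q>1/2$\\
\midrule
$p>1$ & $n^{-(p-q)}$ & $\sqrt{\log n/n}$ & $n^{-1/2}$\\[1mm]
$p=1$ & $n^{-(p-q)}$ & $(\log n)/\sqrt n$ & $\sqrt{\log n/n}$\\
\bottomrule
\end{tabular}
\end{center}
The same rates hold when the almost sure bound on the total persistence is replaced by a second moment. Section~\ref{sec:fast} treats the question on fast rates. The rate $n^{-p/2}$ is impossible as soon as the EPD has a density (Theorem~\ref{thm:never}). The next best rate, $(\log n/n)^{p/2}$, is reached by a large class of densities that are not bounded below (Theorem~\ref{thm:cone}). Proofs are collected in the supplementary material.

\textbf{Related Work.}
H\"aberle, Bravi and Monod \cite{HBM} study Haar wavelet estimators of the EPD, with the lower bound of \cite{DL} as a benchmark. Wu, Kim and Rinaldo \cite{WKR} estimate its density in supremum norm. Pegoraro and Beraha \cite{PB} add covariates. For weighted diagrams of bounded mass, their transport bound has a fluctuation term $N^{-1/2}$ if $p>1$ and $N^{-1/2}\log N$ if $p=1$, where $N$ is the local sample size. To our knowledge, neither the range $p-q\leq1/2$ nor the question on fast rates has been settled.

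For probability measures and Wasserstein distances, Singh and P\'oczos \cite{SP} compare upper and lower bounds expressed by covering and packing numbers. They conclude that the empirical measure is minimax in many cases, with logarithmic gaps in critical ones. Niles-Weed and Berthet \cite{NWB} treat smooth densities. The gap for $W_1$ on the square was recently closed by Park, Moon and Kim \cite{PMK} with a multiscale construction, and the entry $p=1$, $q=0$ of the table is essentially their rate. Theorem~\ref{thm:universal} avoids comparing separate bounds. Its proof starts from the classical no-free-lunch argument of learning theory, in which unobserved points are redrawn \cite[Ch.~5]{SB}. We repeat that step block by block in order to handle $p>1$.

The factor $\sqrt{\log n}$ in the plane goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Our upper bounds use the dyadic method of \cite{DSS,FG}, as \cite{DL} does, and the Fourier method of Bobkov and Ledoux \cite{BL}. Section~\ref{sec:fast} builds on the linearization approach to random matching \cite{CLPS,AST,Ledoux,Peyre}. For independent points and $p=2$, exact asymptotics are known for positive H\"older densities on Lipschitz domains \cite{AGT}. The functional $\int f^{1-p/d}$ is familiar from matching in dimension $d>2p$ \cite{BB,DSS}. In our setting the density may vanish, the number of points is random, and the points of one diagram are dependent.

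\section{Background}\label{sec:background}

\textbf{Persistence diagrams (PDs).}
Write $h(x)=\|x-\partial\Omega\|$ for the persistence of $x\in\Omega$. We use orthonormal coordinates $(u,h)$, so that $\Omega=\R\times(0,\infty)$. The box of \cite{DL} is then $A_L=[-L/2,L/2]\times(0,L]$. Squares always have their sides parallel to these axes. We write $\mu(g)=\int g\dd\mu$ and $\Pers_q(\mu)=\mu(h^q)$. The space $\MM^p$ of persistence measures consists of the nonnegative Radon measures on $\Omega$ with $\Pers_p(\mu)<\infty$. A PD is an integer-valued Radon measure on $\Omega$.

\textbf{Metrics for PDs.}
Unless stated otherwise, $1\leq p<\infty$. For $\mu,\nu\in\MM^p$, set
\[
\OT_p^p(\mu,\nu)=\inf_\pi\int\|x-y\|^p\dd\pi(x,y),
\]
where $\pi$ ranges over the measures on $\overline\Omega\times\overline\Omega$ whose marginals, restricted to $\Omega$, are $\mu$ and $\nu$. Then $\OT_p$ is a metric on $\MM^p$ \cite{FiG,DL2}. Adding plans, or sending all mass to the diagonal, gives for $t_j\geq0$
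\begin{equation}\label{eq:sub}
\OT_p^p\Big(\sum_jt_j\mu_j,\sum_jt_j\nu_j\Big)\leq\sum_jt_j\OT_p^p(\mu_j,\nu_j),\qquad \OT_p^p(\mu,\nu)\leq\Pers_p(\mu)+\Pers_p(\nu).
\end{equation}
Let $\check x$ be the mirror image of $x$ in the diagonal, and define $\check\mu$ and $\check g$ accordingly. The projection of $\R^2$ onto $\overline\Omega$ is $1$-Lipschitz and maps the lower half-plane to $\partial\Omega$. Applying it to a coupling shows that, for finite measures with bounded support,
\begin{equation}\label{eq:reflect}
\OT_p(\mu,\nu)\leq W_p(\mu+\check\nu,\nu+\check\mu),
\end{equation}
where $W_p$ is the usual Wasserstein distance between measures of equal mass.

\textbf{Expected persistence diagrams.}
All laws $P$ on $\MM^p$ are assumed to satisfy $\E_P[\Pers_p(\mu)]<\infty$. The EPD is given by $\EPD(A)=\E_P[\mu(A)]$. One has $\OT_p(\mn,\EPD)\to0$ almost surely \cite[supplement]{DL}. Together with \eqref{eq:sub}, this yields Jensen's inequality
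\begin{equation}\label{eq:jensen}
\OT_p^p(\sigma,\EPD)\leq\E_P[\OT_p^p(\sigma,\mu)],\qquad\sigma\in\MM^p.
\end{equation}
The risk of the empirical EPD and the minimax risk on a model $\PP$ are
\[
\EE_n(P)=\E[\OT_p^p(\mn,\EPD)],\qquad \RR_n(\PP)=\inf_{\hat\mu}\sup_{P\in\PP}\E[\OT_p^p(\hat\mu,\EPD)],
\]
where $\hat\mu$ is any measurable function of the $n$-sample. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\section{Minimax estimation of the EPD}\label{sec:minimax}

\subsection{Optimality of the empirical EPD}

For $\KK\subset\MM^p$, let $\PP(\KK)$ be the set of laws concentrated on $\KK$.

\begin{theorem}\label{thm:universal}
For every $1\leq p<\infty$, every nonempty $\KK\subset\MM^p$ and every $n\geq2$,
\[
\RR_n(\PP(\KK))\leq\sup_{P\in\PP(\KK)}\EE_n(P)\leq7\cdot16^p\,\RR_n(\PP(\KK)).
\]
\end{theorem}

The theorem applies even when the rate is unknown. For instance, $\KK$ may be the set of \v Cech diagrams of $N$-point subsets of a given compact set. It may also be the set of diagrams in $\MM^p$ of $1$-Lipschitz functions on a given manifold.

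\begin{remark}
The proof uses only the triangle inequality and \eqref{eq:jensen}. It therefore also shows that, on any Polish metric space, the empirical measure is minimax for the loss $W_p^p$ among the laws with finite $p$-th moment, with the same constant.
\end{remark}

\subsection{The minimax rate}

A \emph{weight} is a Borel function $w:\Omega\to(0,\infty]$. For $1<r\leq\infty$, consider the model
\[
\PP_r(w)=\big\{P:\ \|\mu(w)\|_{L^r(P)}\leq1\big\}.
\]
Setting $w=\infty$ on a region excludes that region from the support. Thus $\PP^q_{L,M}=\PP_\infty(w)$ for $w=h^q/M$ on $A_L$ and $w=\infty$ elsewhere.

The half-plane is tiled by the \emph{Whitney squares} $Q=(i2^k,(i+1)2^k]\times(2^k,2^{k+1}]$, $i,k\in\Z$. Let $\ell_Q=2^k$ be the side of $Q$, and put
\[
w_Q=\inf_Qw,\qquad a_Q=\ell_Q^p/w_Q.
\]
Up to a constant, $a_Q$ is the largest $p$-total persistence that a measure with $\mu(w)\leq 1$ can place in $Q$. Let $a_1\geq a_2\geq\dots$ be the decreasing rearrangement of these numbers, that is, $a_i=\inf\{t\geq0:\#\{Q:a_Q>t\}<i\}$. We assume $a_1<\infty$, which gives $\Pers_p(\mu)\leq2^pa_1\mu(w)$. We call $w$ \emph{$\kappa$-regular} if $\sup_Qw\leq\kappa w_Q$ for all $Q$.

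Let $\tau=r/(r-1)$ if $r<2$, and $\tau=2$ if $r\geq2$. We refer to the case where $p=1$ and $r\geq2$ as \emph{critical}. Define
\begin{equation}\label{eq:rho}
\rho_n=\Big(\frac1n\sum_{i=1}^n\lambda_i\,a_i^{\tau}\Big)^{1/\tau},\qquad
\lambda_i=\begin{cases}\log(en/i)&\text{in the critical case,}\\1&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:rate}
Let $1\leq p<\infty$, $1<r\leq\infty$, $n\geq2$, and let $w$ be a weight with $a_1<\infty$. Then
\[
c\,\rho_n\leq\RR_n(\PP_r(w))\leq\sup_{P\in\PP_r(w)}\EE_n(P)\leq C\rho_n,
\]
where $c,C>0$ depend only on $p$ and $r$. In the critical case, and only there, the first inequality assumes that $w$ is $\kappa$-regular, and $c$ depends on $\kappa$.
\end{theorem}

For example, if $p>1$ and $r\geq2$, the rate is $O(n^{-1/2})$ exactly when $\sum_Qa_Q^2<\infty$. Uniformly consistent estimation is possible exactly when $a_i\to0$.

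Let $\PP^{q,r}_{L,M}$ be the set of laws under which $\mu$ is concentrated on $A_L$ and $\|\Pers_q(\mu)\|_{L^r}\leq M$. The model of \cite{DL} is the case $r=\infty$.

\begin{corollary}\label{cor:table}
Let $0\leq q\leq p$ and $n\geq2$. Set $\beta=1$ in the critical case and $\beta=0$ otherwise. With constants depending only on $p,q,r$,
\[
\RR_n(\PP^{q,r}_{L,M})\asymp\sup_{P\in\PP^{q,r}_{L,M}}\EE_n(P)\asymp ML^{p-q}\times
\begin{cases}
n^{-(p-q)}&\text{if }p-q<1/\tau,\\
n^{-1/\tau}(\log n)^{(1+\beta)/\tau}&\text{if }p-q=1/\tau,\\
n^{-1/\tau}(\log n)^{\beta/\tau}&\text{if }p-q>1/\tau.
\end{cases}
\]
If $r\geq2$ and $M\geq L^q$, the same holds for the submodel of laws concentrated on PDs.
\end{corollary}

For $r\geq2$ this is the table of the introduction. It raises the lower bound of \cite{DL} by a power of $n$ when $p-q<1/2$. It also removes the logarithm from their upper bound when $p=1$ and $q>1/2$.

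\begin{remark}\label{rem:correction}
The corollary shows that \eqref{eq:DL} is too small by a factor $\sqrt{\log n}$ in two cases: when $p>1$ and $p-q=1/2$, and when $p=1$ and $q<1/2$. In each case, the proof in \cite{DL} contains a sum of about $\log n$ terms of order $n^{-1/2}$. That proof therefore gives $n^{-1/2}\log n$, while the true rate is $\sqrt{\log n/n}$.
\end{remark}

\begin{remark}[Case $p=\infty$]
For the bottleneck loss $\OT_\infty$, the minimax risk $R$ on $\PP^q_{L,M}$, $q<\infty$, lies in $[L/3,L]$ for every $n$. The zero estimator gives the upper bound. For the lower bound, fix $x\in A_L$ with $h(x)=L$. Compare the law $\mu=0$ with the law under which $\mu=ML^{-q}\delta_x$ with probability $1/(2n)$ and $\mu=0$ otherwise. The two EPDs are at distance $L$. Under the second law, the whole sample is zero with probability at least $1/2$. The triangle inequality through the value of the estimator on the zero sample gives $L\leq R+2R$.
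\end{remark}

\section{Fast rates for the empirical EPD}\label{sec:fast}

We now fix the law $P$. Let $f$ be the density of the absolutely continuous part of $\EPD$, and set
\[
J_p(f)=\int_{\{f>0\}}f^{1-p/2}.
\]
If $P$ is a law on PDs, let $f_0\leq f$ be defined like $f$, with the points counted without multiplicity. Then $f_0=f$ if there are no multiple points, and $f_0\geq f/M$ if there are at most $M$ points. In all cases $f_0$ vanishes almost everywhere only if $f$ does, because the two mean measures have the same null sets.

\begin{theorem}\label{thm:never}
For every law $P$ on PDs,
\[
\liminf_{n\to\infty}\Big(\frac n{\log n}\Big)^{p/2}\EE_n(P)\geq c_p\int_{\{f_0>0\}}f_0^{p/2}f^{1-p},
\]
where $c_p>0$ depends only on $p$. In particular, $\EE_n(P)$ is not $O(n^{-p/2})$ unless the EPD is singular with respect to the Lebesgue measure.
\end{theorem}

Taken literally, the question of \cite{DL} thus has a negative answer for EPDs with a density. The obstruction, however, is only logarithmic. To reach the corrected rate, we ask that each point be joined to the diagonal by a widening channel in which the density does not drop much below its value at that point. The definition is modelled on that of a John domain.

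\begin{definition}[Cone condition]\label{def:cone}
A density $f$ satisfies the \emph{cone condition} with constant $K\geq1$ if the following holds for almost every $x$ with $f(x)>0$. There is a $1$-Lipschitz path $\gamma_x:[0,T_x]\to\overline\Omega$, depending measurably on $x$, with $\gamma_x(0)=x$ and $\gamma_x(T_x)\in\partial\Omega$, such that for all $0<s\leq T_x$,
\[
f\geq f(x)/K\quad\text{almost everywhere on }\Omega\cap B(\gamma_x(s),s/K).
\]
\end{definition}

The density may be smooth, and may vanish to any order at the edge of its support inside $\Omega$. Section~\ref{sec:examples} gives examples.

\begin{theorem}\label{thm:cone}
Let $P\in\PP^0_{L,M}$, and assume that $\EPD$ has a density $f$ satisfying the cone condition with constant $K$. Then, for all $n\geq1$,
\[
\EE_n(P)\leq C\Big(\frac{M\log(en)}n\Big)^{p/2}J_p(f)+\frac{CML^p}{n^{p/2}},
\]
where $C$ depends only on $p$ and $K$.
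\end{theorem}

The two theorems combine into a characterization.

\begin{corollary}\label{cor:iff}
Let $P$ be a law on PDs with at most $M$ points, all in $A_L$. Assume that its EPD has a nonzero density $f$ satisfying the cone condition. Then $\EE_n(P)\asymp(\log n/n)^{p/2}$ as $n\to\infty$ if and only if $J_p(f)<\infty$. This is always the case for $1\leq p\leq2$.
\end{corollary}

The last claim follows from H\"older's inequality, which gives $J_p(f)\leq L^pM^{1-p/2}$ for $p\leq2$.

\section{Illustrations}\label{sec:examples}

\textbf{Unbounded supports.}
Let $\delta=p-q>0$ and $w=h^q(1+\|x\|)^s$ with $s>\delta$. This weight is regular. Among the squares on which $1+\|x\|\asymp2^m$, at most $C2^{m+k}$ have side $2^{-k}$, and they satisfy $a_Q\asymp2^{-k\delta-ms}$. Hence
\[
\#\{Q:a_Q>t\}\leq Ct^{-1/\delta}\sum_{m\geq0}2^{m(1-s/\delta)}.
\]
The squares near the origin give the reverse bound for small $t$. So $a_i\asymp i^{-\delta}$, and the rates of Corollary~\ref{cor:table} are unchanged when bounded support is replaced by this moment condition.

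\textbf{Densities satisfying the cone condition.}
Suppose that $f\asymp f_1+\dots+f_m$, where each $f_j\geq0$ is bounded, vanishes outside $A_L$, and has convex superlevel sets. Suppose also that the union $U$ of the interiors of the sets $\{f_j>0\}$ is connected, and that $f$ is bounded below on some half-disc centered on the diagonal. This describes, for example, a layer of noise along the diagonal with overlapping bumps above it.

Such an $f$ satisfies the cone condition. Discard the $f_j$ that vanish almost everywhere. By convexity, each remaining $f_j$ is locally bounded below in the interior of $\{f_j>0\}$. We can therefore fix a disc $B(z_j,b)$ on which $f_j$ is bounded below. We can also fix a polygonal path from $z_j$ to the center of the half-disc, with $f$ bounded below on the part in $\Omega$ of a neighborhood of the path. Given $x$, choose the $j$ that maximizes $f_j(x)$, go straight to $z_j$, and then follow the path. On the convex hull of $x$ and $B(z_j,b)$ we have $f\geq cf(x)$, and this hull contains $B(\gamma_x(s),sb/(2L))$ along the straight part. The total length is bounded, so the condition holds for $K$ large.

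\textbf{The random triangles of \cite{DL}.}
In the explicit model of \cite[Section~5]{DL}, the diagrams have at most $20$ points. The EPD has a density proportional to $t_1^2(1-(t_2-t_1))^2$ on $\{0<t_1<1,\ 0<t_2-t_1<1\}$. This density is log-concave and bounded below near $(1/2,1/2)$, so it satisfies the cone condition. Moreover, $J_p(f)<\infty$ if and only if $p<3$. Therefore $\EE_n(P)\asymp(\log n/n)^{p/2}$ exactly for $1\leq p<3$. For $p=2$ the rate is $(\log n)/n$. The slope near $-1/2$ reported in \cite{DL} concerns a different quantity, since both measures are first rounded to a fixed grid.

\section{Conclusion}

The empirical EPD is minimax under every constraint of the form $\mu\in\KK$. Its worst-case risk is now known up to constants on the whole scale $\PP^q_{L,M}$, $q\leq p$, and on much larger models. For a fixed EPD with a density, the best possible rate of $\mn$ is $(\log n/n)^{p/2}$, and reaching it does not require a lower bound on the density.

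Some points remain open. In the critical case, we have no formula for the rate when the weight is irregular, although Theorem~\ref{thm:universal} still gives the optimality of $\mn$ for $r=\infty$. Theorem~\ref{thm:cone} assumes a bounded total mass, and we have not verified the cone condition for \v Cech or Rips diagrams of random samples. We have not considered the quantization problem of \cite{DL}.

\appendix
\section*{Supplementary Material}

Throughout, $\nu=\EPD$ unless $\nu$ is introduced as an arbitrary measure. The constants $c,C>0$ may change from line to line, and depend only on the parameters allowed in the statement being proved.

\section{Proofs of Section~\ref{sec:minimax}}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Only the second inequality needs a proof. Let $\hat\mu$ be an estimator with maximal risk $R<\infty$ on $\PP(\KK)$, and let $P\in\PP(\KK)$. Draw $\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n'$ independently from $P$. For $B\subset\{1,\dots,n\}$, let $\xi^B$ be the vector $\xi$ with $\xi_j$ replaced by $\xi_j'$ for $j\in B$, and let $\theta^B=\frac1n\sum_j\xi^B_j$. By exchangeability, $\E[\OT_p^p(\theta^\emptyset,\theta^B)]$ depends only on $s=|B|$. Call it $\phi(s)$.

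Let $I=(I_1,\dots,I_n)$ be independent uniform indices in $\{1,\dots,n\}$, independent of $(\xi,\xi')$. Let $U$ be the set of indices that are not drawn. Since $\E|U|=n(1-1/n)^n\geq n/4$ and $|U|\leq n$, we have $\Prob(|U|\geq\lceil n/8\rceil)\geq1/7$. Fix $s\leq\lceil n/8\rceil$. Let $B$ consist of the $s$ smallest elements of $U$ if $|U|\geq s$, and let $B=\emptyset$ otherwise.

Put $Z=\hat\mu(\xi_{I_1},\dots,\xi_{I_n})$. Given $\xi$, the argument of $\hat\mu$ is an $n$-sample from $\frac1n\sum_j\delta_{\xi_j}$. This law belongs to $\PP(\KK)$ and has EPD $\theta^\emptyset$. Hence $\E[\OT_p^p(Z,\theta^\emptyset)]\leq R$. Since $B$ is a function of $I$, the pair $(\xi^B,I)$ has the same law as $(\xi,I)$. Moreover $\xi^B_{I_k}=\xi_{I_k}$ for all $k$. Hence $\E[\OT_p^p(Z,\theta^B)]\leq R$ as well. The triangle inequality gives
\[
\tfrac17\phi(s)\leq\Prob(|U|\geq s)\,\phi(s)=\E[\OT_p^p(\theta^\emptyset,\theta^B)]\leq2^pR.
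\]
Now split $\{1,\dots,n\}$ into eight blocks, possibly empty, of size at most $\lceil n/8\rceil$. Pass from $\xi$ to $\xi'$ one block at a time. A step that replaces a block of size $s$ has expected cost $\phi(s)$. By Minkowski's inequality, $\phi(n)^{1/p}\leq8(7\cdot2^pR)^{1/p}$. Finally, $\frac1n\sum_j\xi_j'$ is independent of $\theta^\emptyset$ and has mean $\EPD$. So \eqref{eq:jensen} gives $\EE_n(P)\leq\phi(n)$.
\end{proof}

The proof of Theorem~\ref{thm:rate} uses four lemmas. The first is the dyadic bound of \cite{DSS,FG}, for unequal masses. The second adapts the argument of \cite{BL} to random measures.

\begin{lemma}\label{lem:dyadic}
Let $Q$ be a Whitney square, let $\mathcal S_j$ be its partition into $4^j$ equal squares, and let $\mu,\nu$ be finite measures on $Q$. Then
\[
\OT_p^p(\mu,\nu)\leq C\ell_Q^p\sum_{j\geq0}2^{-jp}\sum_{S\in\mathcal S_j}|\mu(S)-\nu(S)|.
\]
\end{lemma}

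\begin{proof}
Fix $m$. Match as much mass as possible inside each square of $\mathcal S_m$. Do the same with the remaining mass inside each square of $\mathcal S_{m-1}$, and continue up to $\mathcal S_0$. The first stage costs at most $(\sqrt2\ell_Q2^{-m})^p\mu(Q)$. After the stage $\mathcal S_j$, the unmatched mass in $S\in\mathcal S_j$ is $|\mu(S)-\nu(S)|$. For $j\geq1$, the next stage moves at most this mass, by at most $\sqrt2\ell_Q2^{1-j}$. What remains at the end is matched to the diagonal, at distance at most $2\ell_Q$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $S$ be a square of side $\ell$, and let $\zeta,\zeta_1,\dots,\zeta_n$ be i.i.d.\ random finite measures on $S$. Put $\Delta=\frac1n\sum_j\zeta_j-\E\zeta$. For $0<\eps\leq1$,
\[
\E\sup_g|\Delta(g)|\leq C\ell\Big(\eps\,\E[\zeta(S)]+\sqrt{\log(e/\eps)\,\E[\zeta(S)^2]/n}\Big),
\]
where $g$ ranges over the $1$-Lipschitz functions on $S$ that are bounded by $2\ell$.
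\end{lemma}

\begin{proof}
By scaling, take $S=[0,1]^2$. Extend $g$ by reflections to a $1$-Lipschitz function that is $2$-periodic in each variable. Its coefficients on the functions $e_k(x)=e^{i\pi k\cdot x}$, $k\in\Z^2$, satisfy $\sum_k(1+|k|^2)|\hat g(k)|^2\leq C$. Let $g_\eps$ be the convolution of $g$ with the Gaussian of covariance $\eps^2\mathrm{Id}$. Then $\|g-g_\eps\|_\infty\leq\sqrt2\eps$, which accounts for the first term. By the Cauchy--Schwarz inequality,
\[
\sup_g|\Delta(g_\eps)|^2\leq C\sum_{k\in\Z^2}\frac{e^{-\pi^2\eps^2|k|^2}}{1+|k|^2}|\Delta(e_k)|^2.
\]
We have $\E|\Delta(e_k)|^2\leq\E[\zeta(S)^2]/n$, and the coefficients sum to at most $C\log(e/\eps)$.
\end{proof}

For a closed square $S$, let $u_S$ be the uniform law on $S$, and let $2S$ be the open concentric square with twice the side. For a signed measure $\sigma$, define the seminorm
\[
\|\sigma\|_S=\sup\{\sigma(g):\ g\text{ is $1$-Lipschitz on $\R^2$ and vanishes outside }2S\}.
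\]

\begin{lemma}\label{lem:local}
Let $(S_j)$ be countably many squares such that the $2S_j$ are disjoint and have closures in $\Omega$. For $\mu,\nu\in\MM^p$, with the convention $0/0=0$,
\[
2\,\OT_p^p(\mu,\nu)\geq\sum_j\frac{\|\mu-\nu\|_{S_j}^p}{(\mu(2S_j)+\nu(2S_j))^{p-1}}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be an admissible plan, and let $D_j=\{(x,y):x\in2S_j\text{ or }y\in2S_j\}$. Then $\pi(D_j)\leq\mu(2S_j)+\nu(2S_j)$, and
\[
\|\mu-\nu\|_{S_j}\leq\int_{D_j}\|x-y\|\dd\pi\leq\pi(D_j)^{1-1/p}\Big(\int_{D_j}\|x-y\|^p\dd\pi\Big)^{1/p}.
\]
Each pair $(x,y)$ belongs to at most two of the sets $D_j$.
\end{proof}

We use the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT} (see also \cite{BL}) in the following form. If $X_1,\dots,X_N$ are independent and uniform on a square $S$ of side $\ell$, then for all $N\geq1$,
\begin{equation}\label{eq:AKT}
\E\,W_1\Big(\frac1N\sum_j\delta_{X_j},u_S\Big)\geq c\,\ell\sqrt{\log(eN)/N}.
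\end{equation}

\begin{lemma}\label{lem:akt}
Let $S$ have side $\ell$. Let $Z_1,\dots,Z_n$ be independent, each equal with probability $t$ to a Dirac mass at a uniform point of $S$, and to $0$ otherwise. If $nt\geq1/8$, then
\[
\E\Big\|\sum_j(Z_j-\E Z_j)\Big\|_S\geq c\,\ell\sqrt{nt\log(e+nt)}.
\]
\end{lemma}

\begin{proof}
Let $b_j=\mathbf 1\{Z_j\neq0\}$ and $N=\sum_jb_j$. The measure $\sum_j(Z_j-b_ju_S)$ equals $\sum_j(Z_j-\E Z_j)$ minus its conditional expectation given $(b_j)$. Its expected seminorm is therefore at most twice the quantity to be bounded.

Take a $1$-Lipschitz function vanishing at the center of $S$, and multiply it by $(1-2\,\mathrm{dist}(\cdot,S)/\ell)_+$. The product is $4$-Lipschitz, is unchanged on $S$, and vanishes outside $2S$. By Kantorovich duality and \eqref{eq:AKT}, the conditional expectation of $\|\sum_j(Z_j-b_ju_S)\|_S$ is thus at least $c\ell\sqrt{N\log(eN)}$ when $N\geq1$. The Paley--Zygmund inequality gives $\Prob(N\geq nt/2)\geq nt/(4(1+nt))\geq1/36$, and on this event $N\geq\max(1,nt/2)$.
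\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, upper bound]
Since $\PP_r(w)\subset\PP_2(w)$ for $r\geq2$, we may assume $r\leq2$. Then $1/r+1/\tau=1$. Squares with $w_Q=\infty$ carry no mass and are ignored. Let $Y_Q=w_Q\mu(Q)$. As $\sum_QY_Q\leq\mu(w)$, we have
\begin{equation}\label{eq:budget}
\sum_Q\E Y_Q\leq1,\qquad\sum_Q\E Y_Q^r\leq1.
\end{equation}
Let $e_Q$ be the expected $\OT_p^p$ cost between the restrictions of $\mn$ and $\nu$ to $Q$. By \eqref{eq:sub}, $\EE_n(P)\leq\sum_Qe_Q$ and $e_Q\leq2^{p+1}a_Q\E Y_Q$. The squares with $a_Q\leq a_n$ therefore contribute at most $2^{p+1}a_n\leq2^{p+1}\rho_n$. The other squares can be listed as $Q_1,\dots,Q_m$, with $m<n$ and $a_{Q_i}=a_i$.

\emph{Noncritical case.} The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_jX_j|^r\leq2\sum_j\E|X_j|^r$ for independent centered variables and $1\leq r\leq2$. It gives $\E|\mn(S)-\nu(S)|\leq4n^{-1/\tau}\|\mu(S)\|_{L^r}$. By H\"older's inequality, $\sum_{S\in\mathcal S_j}\|\mu(S)\|_{L^r}\leq4^{j/\tau}\|\mu(Q)\|_{L^r}$. Since $p>2/\tau$, Lemma~\ref{lem:dyadic} yields
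\[
e_Q\leq Cn^{-1/\tau}a_Q\|Y_Q\|_{L^r}.
\]
H\"older's inequality and \eqref{eq:budget} then give $\sum_{i\leq m}e_{Q_i}\leq C\rho_n$.

\emph{Critical case.} By \eqref{eq:reflect} and Kantorovich duality, the $\OT_1$ distance between two measures on $Q$ is at most the supremum of their difference tested against $g-\check g$, with $g$ $1$-Lipschitz. These test functions are $2$-Lipschitz and bounded by $4\ell_Q$ on $Q$. Lemma~\ref{lem:fourier} with $\eps=\sqrt{i/n}$ gives
\[
e_{Q_i}\leq C\Big(a_i\sqrt{i/n}\;\E Y_{Q_i}+a_i\sqrt{\lambda_i/n}\;\|Y_{Q_i}\|_{L^2}\Big).
\]
The sequence $(a_i)$ is nonincreasing, so $a_i\sqrt{i/n}\leq\rho_n$. By \eqref{eq:budget}, the first terms sum to at most $C\rho_n$. The same holds for the second terms, by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, lower bound]
Assume $\rho_n>0$. For the indices $i\leq n$ with $a_i>0$, choose distinct squares $Q_i$ with $a_{Q_i}\geq a_i/2$. Write $\ell_i=\ell_{Q_i}$ and $w_i=w_{Q_i}$. Color the Whitney squares by the parities of their two integer parameters. One of the four colors gives a set $\Lambda$ of indices with
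\begin{equation}\label{eq:color}
\frac1n\sum_{i\in\Lambda}\lambda_ia_i^\tau\geq\frac{\rho_n^\tau}4.
\end{equation}
For $i\in\Lambda$, the square $Q_i$ is at distance at least $\ell_i/2$ from the diagonal and from every other $Q_j$, $j\in\Lambda$. Choose $x_i\in Q_i$ with $w(x_i)\leq2w_i$. Between $\sum_\Lambda m_i\delta_{x_i}$ and $\sum_\Lambda m_i'\delta_{x_i}$, any plan moves a mass at least $|m_i-m_i'|$ to or from $x_i$. Each move is counted for at most two indices. Therefore
\begin{equation}\label{eq:sep}
\OT_p^p\Big(\sum_\Lambda m_i\delta_{x_i},\sum_\Lambda m_i'\delta_{x_i}\Big)\geq2^{-p-1}\sum_{i\in\Lambda}\ell_i^p|m_i-m_i'|.
\end{equation}

\emph{Case $r\geq2$.} For $i\in\Lambda$, put
\[
t_i=\frac1{8\sqrt{ni}}+\frac{\lambda_ia_i^2}{4n\rho_n^2}.
\]
Then $\sum_it_i\leq1/2$ and $nt_i\geq\frac18\sqrt{n/i}\geq\frac18$. We build a law $P\in\PP_\infty(w)$ with
\begin{equation}\label{eq:goal}
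\EE_n(P)\geq c\sum_{i\in\Lambda}a_i\sqrt{\lambda_it_i/n}.
\end{equation}
By the second term in $t_i$ and \eqref{eq:color}, the right side is at least $c\rho_n$. Theorem~\ref{thm:universal} with $\KK=\{\mu:\mu(w)\leq1\}$ then concludes, since $\PP(\KK)=\PP_\infty(w)\subset\PP_r(w)$.

If $p>1$, let $\mu=\delta_{x_i}/(2w_i)$ with probability $t_i$, and $\mu=0$ with the remaining probability. The number $N_i$ of observations at $x_i$ is binomial, with variance $v_i\geq nt_i/2\geq1/16$. Its centered fourth moment is at most $3v_i^2+v_i\leq19v_i^2$. H\"older's inequality gives $\E|N_i-nt_i|\geq v_i^{3/2}/(19v_i^2)^{1/2}\geq c\sqrt{nt_i}$. Now \eqref{eq:goal} follows from \eqref{eq:sep}.

If $p=1$, let $S_i$ be the square such that $2S_i$ is the interior of $Q_i$. With probability $t_i$, let $\mu=\delta_X/(\kappa w_i)$ with $X$ uniform on $S_i$. Let $\mu=0$ with the remaining probability. By regularity, $\mu(w)\leq1$. Lemmas~\ref{lem:local} and~\ref{lem:akt} give
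\[
\EE_n(P)\geq\frac12\sum_{i\in\Lambda}\E\|\mn-\nu\|_{S_i}\geq c\sum_{i\in\Lambda}\frac{\ell_i}{w_i}\sqrt{\frac{t_i\log(e+nt_i)}n}.
\]
Since $nt_i\geq\frac18\sqrt{n/i}$, we have $\log(e+nt_i)\geq c\lambda_i$, and \eqref{eq:goal} follows.

\emph{Case $r<2$.} Put $z_i=(a_i/\rho_n)^{\tau-1}$, so that $\frac1n\sum_{i\leq n}z_i^r=1$. For $\omega\in\{0,1\}^\Lambda$, define $P_\omega$ as follows. Draw $I$ uniformly in $\{1,\dots,n\}$. Set $\mu=\omega_Iz_I\delta_{x_I}/(2w_I)$ if $I\in\Lambda$, and $\mu=0$ otherwise. Then $P_\omega\in\PP_r(w)$.

Draw $\omega$ uniformly, and generate the sample from independent indices $I_1,\dots,I_n$. Obtain $\omega'$ from $\omega$ by flipping all coordinates that were not drawn. Then $(\omega',I_1,\dots,I_n)$ has the same law as $(\omega,I_1,\dots,I_n)$ and produces the same sample. Each coordinate is flipped with probability at least $1/4$. If an estimator has maximal risk $R$, the triangle inequality, \eqref{eq:sep} and \eqref{eq:color} give
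\[
2^pR\geq\E\big[\OT_p^p(\mathbf E(P_\omega),\mathbf E(P_{\omega'}))\big]\geq\frac cn\sum_{i\in\Lambda}a_iz_i\geq c\rho_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
A dilation reduces the problem to $L=1$. It replaces $M$ by $ML^{-q}$ and divides the risk by $L^p$. For the upper bound, take $w=h^q/M$ on $A_1$ and $w=\infty$ elsewhere. For the lower bound, use the smaller model given by the weight $w'$ that equals $w$ on $(-1/2,1/2]\times(0,1]$ and is infinite elsewhere. This set is a union of Whitney squares, so $w'$ is $2^q$-regular.

For both weights and each $k\geq1$, there are $2^k$ or $2^k+1$ squares of side $2^{-k}$ with $a_Q\neq0$, and there are no larger ones. They satisfy $a_Q=M2^{-k(p-q)}$. Thus $a_i\asymp Mi^{-(p-q)}$. With $\alpha=\tau(p-q)$, it remains to use
\[
\sum_{i\leq n}i^{-\alpha}\log^\beta(en/i)\asymp
\begin{cases}n^{1-\alpha}&\text{if }\alpha<1,\\(\log n)^{1+\beta}&\text{if }\alpha=1,\\(\log n)^\beta&\text{if }\alpha>1.\end{cases}
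\]
If $M\geq1$, then $w'\leq1$ wherever it is finite. In the case $r\geq2$ of the lower bound, we may then give the atom in $Q_i$ the integer mass $\lfloor1/\sup_{Q_i}w'\rfloor$, which is at least $2^{-q-1}/w'_{Q_i}$. We conclude by applying Theorem~\ref{thm:universal} to the set of PDs with $\mu(w')\leq1$.
\end{proof}

\section{Proofs of Section~\ref{sec:fast}}

Let $(\epsilon_j)$ be independent random signs, independent of everything else. We use two standard facts, valid for any seminorm \cite[Theorem~4.4 and Lemma~6.3]{LT}. The contraction principle states that $\E\|\sum\epsilon_jt_jz_j\|\leq\E\|\sum\epsilon_jz_j\|$ for fixed vectors $z_j$ and numbers $t_j\in[0,1]$. Symmetrization states that, for independent integrable $Z_j$, both $\E\|\sum(Z_j-\E Z_j)\|\leq2\E\|\sum\epsilon_jZ_j\|$ and $\E\|\sum\epsilon_j(Z_j-\E Z_j)\|\leq2\E\|\sum(Z_j-\E Z_j)\|$ hold.

\begin{proof}[Proof of Theorem~\ref{thm:never}]
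\emph{Step 1: nearly uniform laws.} Let $S$ be a square of side $\ell$, and let $\sigma$ be a measure on $S$ of mass $|\sigma|\leq1$. Let $Z_1,\dots,Z_n$ be independent, each equal with probability $|\sigma|$ to a Dirac mass at a point of law $\sigma/|\sigma|$, and to $0$ otherwise. Put $\Psi_n(\sigma)=\E\|\sum_j\epsilon_jZ_j\|_S$.

By thinning and the contraction principle, $\Psi_n$ is nondecreasing in $\sigma$. By the triangle inequality, it is subadditive. Apply Lemma~\ref{lem:fourier} with $\eps=n^{-1/2}$ to the measures $\mathbf1\{\epsilon_j=1\}Z_j$ and to the measures $\mathbf1\{\epsilon_j=-1\}Z_j$, which have the same mean. This gives $\Psi_n(\sigma)\leq C\ell\sqrt{|\sigma|\,n\log(en)}$. By symmetrization and Lemma~\ref{lem:akt}, $\Psi_n(tu_S)\geq c\ell\sqrt{nt\log(e+nt)}$ for $0<t\leq1$ and $n$ large. Moreover,
\[
\Psi_n(\sigma)\geq\Psi_n(tu_S)-\Psi_n\big((tu_S-\sigma)_+\big).
\]
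Hence there is an absolute constant $\delta>0$ such that
\begin{equation}\label{eq:psi}
|(tu_S-\sigma)_+|\leq\delta t\quad\Longrightarrow\quad\liminf_n\frac{\Psi_n(\sigma)}{\sqrt{n\log n}}\geq c\,\ell\sqrt t.
\end{equation}

\emph{Step 2: isolated points.} For $\eta>0$, call a point of the support of $\mu$ \emph{$\eta$-isolated} if it is at distance more than $\eta$ from the rest of the support. Let $\nu_\eta$ be the mean measure of these points, each counted once. Let $f_\eta$ be the density of its absolutely continuous part. Since PDs are locally finite, $f_\eta\uparrow f_0$ almost everywhere as $\eta\downarrow0$.

Suppose that $2S$ has diameter at most $\eta$ and closure in $\Omega$. If $\mu_j$ has an $\eta$-isolated point $X_j$ in $S$, then the restriction of $\mu_j$ to $2S$ is $m_j\delta_{X_j}$ with $m_j\geq1$. On this event, the law of $X_j$ is the restriction $\sigma$ of $\nu_\eta$ to $S$. Apply the contraction principle with $t_j=1/m_j$ on this event and $t_j=0$ otherwise, and then symmetrization. We get
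\begin{equation}\label{eq:isolated}
\Psi_n(\sigma)\leq\E\Big\|\sum_j\epsilon_j\mu_j\Big\|_S\leq2n\,\E\|\mn-\nu\|_S+\sqrt n\,\|\nu\|_S.
\end{equation}

\emph{Step 3: covering.} Fix $\eta,k>0$. Let $H=\min(k,f_\eta^{p/2}f^{1-p})$ on $\{f_\eta>0\}$, and $H=0$ elsewhere. We use the Lebesgue differentiation theorem. For almost every $x$ with $f_\eta(x)>0$, all small enough squares $S$ centered at $x$ are as in Step~2 and satisfy, with $t=f_\eta(x)\ell^2\leq1$,
\[
\int_S|f_\eta-f_\eta(x)|\leq\delta t,\qquad\nu(2S)\leq8f(x)\ell^2,\qquad\int_{2S}H\leq8H(x)\ell^2.
\]
For such a square, \eqref{eq:psi} and \eqref{eq:isolated} give $\liminf_n\sqrt{n/\log n}\;\E\|\mn-\nu\|_S\geq c\ell^2\sqrt{f_\eta(x)}$. The function $(a,b)\mapsto a^p/b^{p-1}$ is convex, so Jensen's inequality yields
\[
\liminf_n\Big(\frac n{\log n}\Big)^{p/2}\E\Big[\frac{\|\mn-\nu\|_S^p}{(\mn(2S)+\nu(2S))^{p-1}}\Big]\geq c\,\ell^2f_\eta(x)^{p/2}f(x)^{1-p}\geq c\int_{2S}H.
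\]
By Vitali's covering theorem, countably many disjoint squares $2S$ of this kind cover almost all of $\{f_\eta>0\}$. Lemma~\ref{lem:local} and Fatou's lemma give $\liminf_n(n/\log n)^{p/2}\EE_n(P)\geq c\int H$. Let $k\to\infty$ and $\eta\to0$.
\end{proof}

For Theorem~\ref{thm:cone} we need the following form of the comparison between $W_p$ and a negative Sobolev norm (cf.\ \cite{Peyre,Ledoux}). Let $\alpha_0,\alpha_1$ be compactly supported measures on $\R^2$ of equal mass, both with densities at least $\varphi\geq0$. Let $F$ be an integrable, compactly supported vector field that vanishes almost everywhere on $\{\varphi=0\}$. If $(\alpha_1-\alpha_0)(g)=\int\nabla g\cdot F$ for all $g\in C^1$, then
\begin{equation}\label{eq:BB}
W_p^p(\alpha_0,\alpha_1)\leq\int_{\{\varphi>0\}}\|F\|^p\varphi^{1-p}.
\end{equation}
For $p=1$ this is Kantorovich duality. For $p>1$, the curve $\alpha_s=(1-s)\alpha_0+s\alpha_1$ solves the continuity equation with velocity $F/\alpha_s$. By \cite[Theorem~8.3.1]{AGS}, its $W_p$-speed is at most the $L^p(\alpha_s)$ norm of this velocity, which gives \eqref{eq:BB}.

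\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Assume $J_p(f)<\infty$. Extend $f$ to $\R^2$ by $f(\check y)=f(y)$; the measure $\nu$ is still the one on $\Omega$. Write $B_{x,s}=B(\gamma_x(s),s/K)$, so that $B_{x,s}\subset B(x,2s)$. A ball centered in $\overline\Omega$ contains the mirror image of its part below the diagonal. Hence
\begin{equation}\label{eq:ball}
f\geq f(x)/K\quad\text{almost everywhere on }B_{x,s}.
\end{equation}
In particular, these balls stay within $A_L$ and its mirror image. Where $f>0$, define the local scale
\[
\eps(x)=\sqrt{M/(nf(x))}.
\]
Let $G$ be the set of $x\in\Omega$ with $f(x)>0$ for which $\gamma_x$ is defined and $h(x)>2\eps(x)$. For $x\in G$, we have $T_x>\eps(x)$ and $B_{x,\eps(x)}\subset\Omega$.

\emph{Step 1: smoothing.} Let $\Pi\delta_x$ be the uniform law on $B_{x,\eps(x)}$ if $x\in G$, and $0$ otherwise. Extend $\Pi$ to measures by integration. Points of $G$ move by at most $2\eps(x)$, and the other points are within $2\eps(x)$ of the diagonal. So both $\OT_p^p(\nu,\Pi\nu)$ and $\E[\OT_p^p(\mn,\Pi\mn)]$ are at most
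\begin{equation}\label{eq:smooth}
2^p\nu(\eps^p)=2^p(M/n)^{p/2}J_p(f).
\end{equation}
For almost every pair $(x,y)$ with $y\in B_{x,\eps(x)}$, we have $f(x)\leq Kf(y)$ and $f(x)\leq4M/(n\|x-y\|^2)$. Since $\int_{\R^2}\min(a,b/\|z\|^2)^2\dd z=2\pi ab$, the density of $\Pi\nu$ at almost every $y$ is
\[
\frac{K^2n}{\pi M}\int_G\mathbf1\{y\in B_{x,\eps(x)}\}f(x)^2\dd x\leq8K^3f(y).
\]
With $t=1/(16K^3)$, we thus have $t\Pi\nu\leq\nu/2$.

\emph{Step 2: reduction to a small perturbation of $\nu$.} Put
\[
\nu_t=(1-t)\nu+t\mn,\qquad\tilde\nu=\nu+t(\Pi\mn-\Pi\nu)\geq\nu/2.
\]
By \eqref{eq:sub}, $\OT_p^p(\mn,\nu_t)\leq(1-t)\OT_p^p(\mn,\nu)$. This term can be absorbed in the triangle inequality, a device borrowed from \cite{GHO}:
\[
\big(1-(1-t)^{1/p}\big)\OT_p(\mn,\nu)\leq\OT_p(\nu_t,\nu)\leq\OT_p(\nu_t,\tilde\nu)+\OT_p(\tilde\nu,\nu).
\]
The measure $\sigma=(1-t)\nu-t\Pi\nu$ is nonnegative. We have $\nu_t=\sigma+t\Pi\nu+t\mn$ and $\tilde\nu=\sigma+t\nu+t\Pi\mn$. By \eqref{eq:sub} and \eqref{eq:smooth}, $\E[\OT_p^p(\nu_t,\tilde\nu)]\leq C(M/n)^{p/2}J_p(f)$. It remains to bound $\E[\OT_p^p(\tilde\nu,\nu)]$.

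\emph{Step 3: a flow along the cones.} For $x\in G$, define
\[
V_x(y)=-\int_{\eps(x)}^{T_x}\frac{K^2}{\pi s^2}\,\mathbf1\{y\in B_{x,s}\}\Big(\gamma_x'(s)+\frac{y-\gamma_x(s)}s\Big)\dd s,
\]
and set $V_x=0$ for $x\notin G$. Let $\psi\in C^1(\R^2)$ satisfy $\check\psi=-\psi$. The mean of $\psi$ on $B_{x,s}$ is the mean of $\psi(\gamma_x(s)+sz/K)$ over $z$ in the unit disc. It vanishes at $s=T_x$, by symmetry. Differentiating in $s$ and integrating back gives $\Pi\delta_x(\psi)=\int\nabla\psi\cdot V_x$.

Let $V=\int V_x\dd(\mn-\nu)(x)$, and let $\check V(y)$ be the mirror image of the vector $V(\check y)$. The measures $\alpha_0=\nu+\check{\tilde\nu}$ and $\alpha_1=\tilde\nu+\check\nu$ have equal mass, and their densities are at least $f/2$. For $g\in C^1$,
\[
(\alpha_1-\alpha_0)(g)=(\tilde\nu-\nu)(g-\check g)=t\int\nabla g\cdot(V-\check V).
\]
By \eqref{eq:ball}, almost surely $V$ vanishes almost everywhere on $\{f=0\}$. So \eqref{eq:reflect} and \eqref{eq:BB} give
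\begin{equation}\label{eq:energy}
\E[\OT_p^p(\tilde\nu,\nu)]\leq C\int_{\{f>0\}}\E\|V(y)\|^p\,f(y)^{1-p}\dd y.
\end{equation}

\emph{Step 4: moments of the flow.} If $y\in B_{x,s}$, then $s\geq\|x-y\|/2$. Hence $\|V_x(y)\|\leq C/\max(\eps(x),\|x-y\|)$. For almost every $(x,y)$ with $V_x(y)\neq0$, \eqref{eq:ball} and Fubini's theorem give $f(x)\leq Kf(y)$. Such pairs therefore also satisfy $\eps(x)\geq\eps(y)/\sqrt K$ and $\|x-y\|\leq3L$.

Let $Z(y)=\int V_x(y)\dd\mu(x)$ with $\mu\sim P$. Since $\mu(\Omega)\leq M$, H\"older's inequality gives, for $k\geq2$ and almost every $y$ with $f(y)>0$,
\[
\E\|Z(y)\|^k\leq M^{k-1}\int\|V_x(y)\|^kf(x)\dd x\leq CM^{k-1}f(y)\int_{\|z\|\leq3L}\frac{\dd z}{\max(\eps(y),\|z\|)^k}.
\]
The last integral is at most $C\log(e+L/\eps(y))$ if $k=2$, and at most $C\eps(y)^{2-k}$ if $k>2$.

Now $V(y)$ is the average of $n$ independent copies of $Z(y)-\E Z(y)$. By Jensen's inequality if $p\leq2$, and by Rosenthal's inequality \cite{Ros} if $p>2$,
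\[
\E\|V(y)\|^p\leq C\big(\E\|Z(y)\|^2/n\big)^{p/2}+C\,\mathbf1\{p>2\}\,n^{1-p}\,\E\|Z(y)\|^p.
\]
The choice of $\eps$ gives $(M/n)^{p-1}f\eps^{2-p}=(Mf/n)^{p/2}$. Therefore
\[
\E\|V(y)\|^p\leq C\Big(\frac{Mf(y)}n\Big)^{p/2}\log^{p/2}\Big(e+\frac L{\eps(y)}\Big).
\]
Finally, $L/\eps=\sqrt{nv}$ with $v=L^2f/M$, and $\log^{p/2}(e+\sqrt{nv})\leq C(\log^{p/2}(en)+v^{p/2})$. Substituting in \eqref{eq:energy}, we obtain
\[
\E[\OT_p^p(\tilde\nu,\nu)]\leq C\Big(\frac{M\log(en)}n\Big)^{p/2}J_p(f)+\frac{CL^p}{n^{p/2}}\,\nu(\Omega).
\]
Since $\nu(\Omega)\leq M$, the theorem follows from Step~2.
\end{proof}

\end{document}
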